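\documentclass[reprint,amsmath,amssymb,aip,jcp,nofootinbib]{revtex4-2}
\usepackage{bm}
\usepackage{hyperref}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\hh}{\mathfrak{h}}

\begin{document}

\title{Rigidity of Work Curvature in Open Quantum Systems: Unitality, Flux, and Reconstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quasistatic work done on an open quantum system over a cycle is the flux of a curvature two-form on the space of controls. For a fixed Lindblad dissipator, this curvature has been computed in qubit models and attributed to a mismatch between the energy basis and the pointer basis. We treat every dissipator $\cD$ in every finite dimension $n$, with the full Hamiltonian as the control. The deciding quantity is $B=\cD[I/n]$. If $B=0$, the curvature vanishes identically, whatever the mismatch. If $B\neq0$, it is nonzero at every Hamiltonian with a unique stationary state, even where the two bases coincide, and it obeys a lower bound with a dimension-independent constant. There is then an explicit circular cycle whose work tends at strong field to $-\pi\hbar\|B\|_1$, with no other dependence on the relaxation rates. Finally, for $B\neq0$ the curvature on any open set of Hamiltonians determines $\cD$ uniquely, and $2(n^4-n^2)+1$ generic curvature values suffice. Cycle work is thus a complete invariant of a non-unital Markovian environment.
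\end{abstract}

\maketitle

\section{Introduction}

In equilibrium thermodynamics, the mean forces on external controls derive from a free energy. The Maxwell relations hold, and a reversible isothermal cycle does no work. Such a cycle therefore says nothing about how the system is coupled to its bath.

Away from equilibrium the mean forces can circulate, and the work over a slow cycle depends on kinetics. One may then ask when this work is nonzero, how large it can be made, and how much it reveals about the environment. In this work we address these questions for an arbitrary finite quantum system whose Hamiltonian is varied while its Lindblad dissipator is held fixed.

Our starting point is the formulation of Bittner~\cite{Bittner1}, in which cycle work is the flux of $\Omega=\Tr(d\rho\wedge dH)$, with $\rho$ the stationary state. That paper shows that Gibbs states at fixed temperature are flat, and finds a sign-changing curvature for a qubit damped in a fixed basis. It proposes that curvature is set by the misalignment between the Hamiltonian eigenbasis and the pointer basis. Later papers add dephasing~\cite{Bittner2}, relate the curvature to holonomy~\cite{Bittner3}, and identify it with the antisymmetric static susceptibility~\cite{BittnerSilva}. In these studies the criterion for nonzero curvature is inferred from two-level examples.

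Several other lines of work bear on the problem. Rotational mean forces are known for classical driven media~\cite{Basu2015,Maes2019}. Adiabatic response has been developed for general Lindblad generators~\cite{Avron2012,Albert2016} and for slowly driven engines~\cite{Brandner2020}. Markovian regression is known to conflict with quantum thermal equilibrium~\cite{Talkner1986}, and dissipators that ignore part of the Hamiltonian can violate the second law if read as thermal baths~\cite{Levy2014,Stockburger2017,Tupkary2022}. They remain consistent descriptions of reservoirs that are maintained at a work cost~\cite{DeChiara2018}.

The inverse problem has been studied with other kinds of data. Time-resolved measurements lead to the identifiability theory of Ref.~\onlinecite{Burgarth2014}. Closest to our setting, Bairey \emph{et al.}~\cite{Bairey2020} recover local Lindbladians from stationary expectation values. Their method succeeds when a constraint matrix has a one-dimensional kernel, which they find numerically for generic models, and they note that a fully mixed stationary state is an obstruction.

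We prove three results, none of which assumes that the dissipator is generic. First, the curvature vanishes either everywhere or nowhere, according to whether the dissipator is unital. This replaces the misalignment principle by an exact criterion (Sec.~\ref{sec:local}). Second, every non-unital dissipator has a circular cycle whose limiting work is a universal multiple of its non-unitality (Sec.~\ref{sec:flux}). Third, and mainly, two non-unital dissipators with the same curvature on an open set are equal (Sec.~\ref{sec:inverse}). This last result uses only the antisymmetric part of the static response, and it shows that unitality is the only obstruction to identification.

\section{Quasistatic Thermodynamics at Fixed Dissipation}
\label{sec:setup}

We set $\hbar=1$ and work on $\mathbb{C}^n$ with $n\ge2$. Let $\hh$ be the real space of Hermitian matrices and $\hh_0$ its traceless subspace. The control is $H\in\hh$, and the Liouvillian is
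\begin{equation}
\cL_H[\rho]=-i[H,\rho]+\cD[\rho].
\end{equation}
The dissipator is any generator of Lindblad form~\cite{GKS1976,Lindblad1976},
\begin{equation}
\cD[\rho]=-i[H_{\rm d},\rho]+\sum_k\Big(L_k\rho L_k^\dagger-\tfrac12\{L_k^\dagger L_k,\rho\}\Big),
\end{equation}
and does not depend on $H$. The drift $H_{\rm d}$ includes any Lamb shift. Adding a scalar to $L_k$ only changes $H_{\rm d}$, so we take the $L_k$ traceless.

\subsection{Stationary states and the bias operator}

Define the traceless Hermitian \emph{bias operator}
\begin{equation}
B=\cD[I/n]=\frac1n\sum_k[L_k,L_k^\dagger].
\label{eq:B}
\end{equation}
The dissipator is \emph{unital} when $B=0$.

Let $\Delta(H)$ be the determinant of $\cL_H$ on $\hh_0$, a polynomial in $H$. We call $H$ \emph{regular} if $\Delta(H)\ne0$. This is equivalent to uniqueness of the stationary state, which is then attracting~\cite{Schirmer2010}, so that quasistatic driving is well defined. Since $\cL_H[I/n]=B$, that state is
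\begin{equation}
\rho_H=I/n-\cL_H^{-1}[B].
\label{eq:rho}
\end{equation}
It is a bounded rational function of $H$.

\subsection{Work one-form and curvature}

Following Ref.~\onlinecite{Bittner1}, the work one-form is $\cA=\Tr(\rho_H\,dH)$, and $W[C]=\oint_C\cA$ is the work done on the system. Its curvature $\Omega=d\cA$ has components
\begin{equation}
\Omega_H(V,V')=\Tr(V'\partial_V\rho_H)-\Tr(V\partial_{V'}\rho_H),
\label{eq:Omega}
\end{equation}
where $\partial_V$ differentiates along $H+tV$. These components are also rational in $H$.

\paragraph{Isospectral displacements.}
A rotation generated by $K\in\hh$ displaces $H$ by $-i[K,H]$. Stationarity gives $i[H,\rho_H]=\cD[\rho_H]$, and therefore
\begin{equation}
\cA_H(-i[K,H])=-\Tr\big(K\,\cD[\rho_H]\big).
\label{eq:torque}
\end{equation}
The work of rotation is the torque exerted by the environment, with its sign reversed.

\paragraph{Flux through a disc.}
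A surface spanning a cycle may contain irregular points. Appendix~\ref{app:stokes} shows that Stokes' formula survives for planar discs $\Sigma=\{H_c+xX+yY:x^2+y^2\le1\}$. If $\partial\Sigma$ contains a regular point, then
\begin{equation}
W[\partial\Sigma]=\iint_\Sigma\Omega ,
\label{eq:stokes}
\end{equation}
where the irregular points, a null set in each integral, are omitted.

\section{Example: Qubit with Three Control Fields}
\label{sec:qubit}

Write $H=\mathbf h\cdot\bm\sigma/2$ and $\rho=(I+\mathbf r\cdot\bm\sigma)/2$, and absorb the drift into $\mathbf h$. The Bloch equation is
\begin{equation}
\dot{\mathbf r}=\mathbf h\times\mathbf r-G\mathbf r+\mathbf b ,
\end{equation}
with a symmetric relaxation matrix $G$, which we take positive definite. Here $B=\mathbf b\cdot\bm\sigma/2$, so the trace norm is $\|B\|_1=|\mathbf b|$. Substitution verifies the stationary solution
\begin{equation}
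\mathbf r=\frac{(\det G)\,G^{-1}\mathbf b+(\mathbf h\cdot\mathbf b)\,\mathbf h+(G\mathbf h)\times\mathbf b}{\det G+\mathbf h\cdot G\mathbf h},
\label{eq:bloch}
\end{equation}
and the work one-form is $\cA=\mathbf r\cdot d\mathbf h/2$.

\subsection{Curvature at aligned bases}

The model of Ref.~\onlinecite{Bittner1} has $G=\mathrm{diag}(\gamma/2,\gamma/2,\gamma)$ and $\mathbf b=s\,\mathbf e_z$. We add the azimuth as a third control, $\mathbf h=(g\cos\phi,g\sin\phi,\omega)$. With $D=2\omega^2+g^2+\gamma^2/2$,
\begin{align}
\cA&=\frac{s}{2D}\left[\frac{4\omega^2+\gamma^2}{2\gamma}\,d\omega+\frac{2\omega g}{\gamma}\,dg-g^2d\phi\right],\\
\Omega&=\frac{s\,g(g^2+\gamma^2)}{\gamma D^2}\,d\omega\wedge dg-\frac s2\,d\Big(\frac{g^2}{D}\Big)\wedge d\phi .
\end{align}
The first term of $\Omega$ is the curvature found in Ref.~\onlinecite{Bittner1}. It vanishes on the axis $g=0$, where the bases coincide and $[\rho_H,H]=0$. The second term does not:
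\begin{equation}
\Omega\big|_{g=0}=-\frac{2s}{4\omega^2+\gamma^2}\,dh_x\wedge dh_y .
\label{eq:axis}
\end{equation}
The zeros reported on this axis thus belong to one component of the curvature, and alignment at a point does not make that point flat.

Nor is misalignment sufficient. Pure dephasing selects a pointer basis, but it is unital, so Eq.~(\ref{eq:rho}) gives $\rho_H=I/2$ at every regular $H$. The nonzero curvature attributed to pure dephasing in Ref.~\onlinecite{BittnerSilva} is computed from the stationary state with $s\neq0$, which requires population relaxation.

\subsection{Work on a transverse circle}

Return to general $G$ and $\mathbf b\ne0$. Let $\mathbf h$ run counterclockwise about $\mathbf b$ on a centered circle of radius $g$ in the plane perpendicular to $\mathbf b$. The first term in the numerator of Eq.~(\ref{eq:bloch}) cancels between antipodal points, and the second vanishes. The third contributes $-|\mathbf b|(\mathbf h\cdot G\mathbf h)\,d\phi$. Integration gives
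\begin{equation}
W=-\pi|\mathbf b|\left[1-\prod_{j=1}^2\Big(1+\frac{g^2G_j}{\det G}\Big)^{-1/2}\right],
\label{eq:circle}
\end{equation}
where $G_1,G_2$ are the eigenvalues of $G$ compressed to that plane.

The total flux through the plane is $-\pi\|B\|_1$ for every $G$, while the approach to this value records the relaxation rates. The next three sections establish the general statements behind Eqs.~(\ref{eq:axis}) and (\ref{eq:circle}).

\section{Curvature from Non-Unitality}
\label{sec:local}

Let $\Gamma=n^{-1}\sum_k\Tr(L_k^\dagger L_k)$. Let $\|\Omega_H\|$ be the maximum of $|\Omega_H(V,V')|$ over $V,V'\in\hh$ of operator norm at most one, and let $\|\cL_H^\dagger\|$ be the norm induced by the operator norm.

\paragraph{Result 1.}
\emph{Let $H$ be regular, and let $p_{\max}$ and $p_{\min}$ be the extreme eigenvalues of $\rho_H$. Then}
\begin{equation}
\|\Omega_H\|\ \ge\ \frac49\,\frac{\Gamma\,(p_{\max}-p_{\min})}{\|\cL_H^\dagger\|^2}.
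\label{eq:lower}
\end{equation}
\emph{If $B=0$, then $\Omega_H=0$ at every regular $H$. If $B\ne0$, then $\Omega_H\neq0$ at every regular $H$.}

\paragraph{An exact component of the curvature.}
We drop the subscript $H$. Differentiating the stationarity condition gives the standard response equation $\cL[\partial_V\rho]=i[V,\rho]$ (see, e.g., Ref.~\onlinecite{Albert2016}). Hence, for $X\in\hh$,
\begin{equation}
\Tr\big(\cL^\dagger[X]\,\partial_V\rho\big)=i\Tr\big([\rho,X]\,V\big).
\label{eq:kubo}
\end{equation}
Diagonalize $\rho=\sum_jp_j|j\rangle\langle j|$, and for $j\ne l$ set
\[
X=|j\rangle\langle l|+|l\rangle\langle j|,\qquad Y=-i|j\rangle\langle l|+i|l\rangle\langle j| .
\]
Then $[\rho,X]=i(p_j-p_l)Y$ and $[\rho,Y]=-i(p_j-p_l)X$. Equations~(\ref{eq:Omega}) and (\ref{eq:kubo}) yield
\begin{align}
\Omega\big(\cL^\dagger[X],\cL^\dagger[Y]\big)&=(p_j-p_l)\Tr\big(X\cL[X]+Y\cL[Y]\big)\nonumber\\
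&=-4\gamma_{jl}\,(p_j-p_l).
\label{eq:component}
\end{align}
Here $\gamma_{jl}=-\mathrm{Re}\,\langle j|\cL[\,|j\rangle\langle l|\,]|l\rangle$ is the decay rate of a coherence in the eigenbasis of $\rho$. The Hamiltonian terms drop out of the real part, leaving
\begin{equation}
2\gamma_{jl}=\sum_k\big|(L_k)_{jj}-(L_k)_{ll}\big|^2+w_j+w_l,
\label{eq:gamma}
\end{equation}
with escape rates $w_j=\sum_k\sum_{m\ne j}|(L_k)_{mj}|^2$.

\paragraph{Choice of the pair.}
Because the $L_k$ are traceless,
\[
\sum_{j\ne l}\gamma_{jl}=n\sum_{k,j}|(L_k)_{jj}|^2+(n-1)\sum_jw_j\ge n(n-1)\Gamma .
\]
Some pair $(j,l)$ therefore has $\gamma_{jl}\ge\Gamma$. Put $\delta=p_{\max}-p_{\min}$. If $|p_j-p_l|\ge\delta/9$, this pair has $\gamma_{jl}|p_j-p_l|\ge\Gamma\delta/9$.

Otherwise, an extreme eigenvalue $p_m$ lies at least $4\delta/9$ from both $p_j$ and $p_l$. By Eq.~(\ref{eq:gamma}), $\sqrt{2\gamma_{jl}}$ is a Euclidean distance: assign to $j$ the coordinates $(L_k)_{jj}$, together with $\sqrt{w_j}$ along an axis of its own. The triangle inequality gives $\max(\gamma_{mj},\gamma_{ml})\ge\Gamma/4$, so one of these two pairs again has product at least $\Gamma\delta/9$.

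Since $X$ and $Y$ have unit norm, Eq.~(\ref{eq:component}) proves Eq.~(\ref{eq:lower}). If $B=0$, then $\rho_H=I/n$ is constant and $\Omega=0$. If $B\ne0$, then $\Gamma>0$ and $\rho_H\ne I/n$, so the right side of Eq.~(\ref{eq:lower}) is positive. This completes the proof.

\paragraph{Thermodynamic interpretation.}
Every neighborhood of a regular Hamiltonian contains a cycle that extracts work from a non-unital dissipator. Such a dissipator therefore cannot represent a single equilibrium bath on any open set of controls. This does not conflict with the flatness of Gibbs families, for which the dissipator changes with $H$.

\section{Universal Work in the Strong-Field Limit}
\label{sec:flux}

\subsection{Population dynamics in a frame}

A \emph{frame} is a unitary matrix $U$, with columns $u_j$ and projectors $P_j=|u_j\rangle\langle u_j|$. To it we attach
\begin{equation}
R_{jl}=\Tr\big(P_j\cD[P_l]\big),\qquad b_j=\Tr(P_jB).
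\end{equation}
These are the Pauli rates of the secular limit~\cite{Davies1974}, which also arise in fast unitary control~\cite{Malvetti2023}. The columns of $R$ sum to zero, $R_{jl}=\sum_k|\langle u_j|L_k|u_l\rangle|^2$ for $j\ne l$, and $R\mathbf 1=nb$, where $\mathbf1=(1,\dots,1)$.

Call $U$ \emph{mixing} if $R$ is invertible on vectors with zero sum. There is then a unique normalized solution of $Rq=0$, given by
\begin{equation}
q=\mathbf 1/n+\xi,\qquad R\xi=-b ,
\label{eq:pauli}
\end{equation}
where $\xi$ has zero sum. We write $\bar\rho(U)=\sum_jq_jP_j$.

Let $H=\sum_jE_jP_j$ have distinct eigenvalues and a mixing frame. We claim that $\kappa H$ is regular for large $\kappa$, that $\rho_{\kappa H}$ is jointly real analytic in $(U,E,1/\kappa)$ near $1/\kappa=0$, and that
\begin{equation}
\rho_{\kappa H}=\bar\rho(U)+O(1/\kappa).
\label{eq:strong}
\end{equation}
To see this, let $\Pi$ take the diagonal part in the frame $U$. Stationarity of $I/n+\eta$, with $\eta\in\hh_0$, is equivalent to
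\begin{align*}
\Pi\big(\cD[\eta]+B\big)&=0,\\
-i[H,\eta]+\kappa^{-1}(1-\Pi)\big(\cD[\eta]+B\big)&=0 .
\end{align*}
At $1/\kappa=0$ the second equation forces $\eta$ to be diagonal, and the first becomes Eq.~(\ref{eq:pauli}). The linear system is nonsingular there, and Cramer's rule proves the claim. In particular, Eq.~(\ref{eq:strong}) holds locally uniformly and may be differentiated in $U$ and $E$.

\subsection{Balanced frames}

Suppose $B\ne0$. We call a frame \emph{balanced} if $b=0$ and the graph of nonzero entries $\langle u_j|B|u_l\rangle$ is connected. Connectedness means that a matrix diagonal in the frame commutes with $B$ only if it is scalar.

It is classical that a traceless matrix has zero diagonal in some frame~\cite{Fillmore1969}. Connectedness can be arranged as well. Let $Be_m=B_me_m$ with orthonormal $e_m$, let $\zeta=e^{2\pi i/n}$, and take $u_j=n^{-1/2}\sum_m\zeta^{jm}e_m$. Then $b=0$ and
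\begin{equation}
\langle u_j|B|u_{j+1}\rangle=\frac1n\sum_m\zeta^mB_m .
\end{equation}
If this sum vanishes, exchange the labels of two unequal eigenvalues, which makes it nonzero. The resulting Fourier frame is balanced.

In a balanced frame the rows of $R$ also sum to zero. For any real vector $v$,
\begin{equation}
-v\cdot Rv=\frac12\sum_{j\ne l}R_{jl}(v_j-v_l)^2 .
\label{eq:dirichlet}
\end{equation}
If this vanishes, $\sum_jv_jP_j$ commutes with every $L_k$. Being Hermitian, it then commutes with $B$ by Eq.~(\ref{eq:B}), so $v$ is constant. Thus $R$ is negative definite on vectors with zero sum. \emph{Every balanced frame is mixing and has $\bar\rho=I/n$.}

It follows that a non-unital dissipator has regular Hamiltonians. Both the regular Hamiltonians and the mixing frames form open dense sets, since each is the complement of the zero set of a nonzero analytic function.

\subsection{The flux law}

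\paragraph{Result 2.}
\emph{Let $B\neq0$, and let $H_0$ have distinct eigenvalues and a balanced eigenframe. Let $K\in\hh$ have integer spectrum and commute with $B$. For large $\kappa$, the cycle}
\begin{equation}
H_\phi=\kappa\,e^{-i\phi K}H_0\,e^{i\phi K},\qquad 0\le\phi\le2\pi,
\label{eq:cycle}
\end{equation}
\emph{is regular and has work $W=-2\pi\Tr(KB)+O(1/\kappa)$. If $K$ is the projector $K_+$ onto the positive spectral subspace of $B$, the cycle bounds a planar disc, and}
\begin{equation}
W=-\pi\|B\|_1+O(1/\kappa).
\label{eq:fluxlaw}
\end{equation}

The proof is now short. The rotation leaves the matrix of $B$ in the eigenframe unchanged, so every frame along the cycle is balanced. Equation~(\ref{eq:strong}) and compactness give regularity and $\rho_{H_\phi}=I/n+O(1/\kappa)$, uniformly in $\phi$. By Eq.~(\ref{eq:torque}),
\[
W=-\int_0^{2\pi}\Tr\big(K\cD[\rho_{H_\phi}]\big)\,d\phi=-2\pi\Tr(KB)+O(1/\kappa).
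\]
Since $B$ is traceless, $\Tr(K_+B)=\|B\|_1/2$. Finally, for $K=K_+$ we have
\begin{equation}
H_\phi=H_c+X\cos\phi+Y\sin\phi,
\label{eq:disc}
\end{equation}
where $H_c$ is block diagonal, and $X$ and $Y$ are block off-diagonal, with respect to $K_+$. This proves the result.

\paragraph{Optimality of the coefficient.}
Among cycles generated by a projector, no larger coefficient than $\pi$ can hold for all dissipators. In the qubit model of Ref.~\onlinecite{Bittner1}, Eq.~(\ref{eq:torque}) bounds the work on any such cycle by $\pi\max|\mathbf b-G\mathbf r|$. With $t=1-g^2/D\in(0,1]$, Eq.~(\ref{eq:bloch}) gives
\[
|\mathbf b-G\mathbf r|^2=s^2(1-t)(1-t/2)\le s^2,
\]
so that $|W|\le\pi\|B\|_1$.

\paragraph{The role of coherence.}
Along the cycle, $i[H,\rho_H]=\cD[\rho_H]$ tends to $B\neq0$. Since $[H,\rho_H]$ is rational, it is then nonzero for almost every $H$. For a unital dissipator it vanishes at every regular $H$. Coherence and curvature therefore occur for exactly the same dissipators. This is the sense in which the principle of Ref.~\onlinecite{Bittner1} holds in all dimensions, although it fails point by point.

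\section{Reconstruction of the Dissipator from Cycle Work}
\label{sec:inverse}

Result 2 shows that the curvature retains information about $B$. We now show that it retains all of $\cD$.

\paragraph{Result 3.}
\emph{Let $\cD$ and $\cD'$ be Lindblad generators on $\mathbb C^n$, with $\cD$ non-unital. Suppose that their curvatures agree on a nonempty open set of Hamiltonians that are regular for both. Then $\cD=\cD'$.}

\medskip
The equality is one of superoperators, so it includes the drift and the overall rate scale. Non-unitality is necessary, because all unital dissipators have zero curvature. Strong fields enter only the proof, and the open set in the hypothesis may be arbitrarily small.

\subsection{Uniqueness}

Primes refer to $\cD'$. By Result 1, $B'\ne0$. The two curvatures are rational, so they agree wherever both are defined. Set
\begin{equation}
\cE=\cD-\cD',\qquad \cC[X]=i[B,X].
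\end{equation}
We use two facts of linear algebra, proved in Appendix~\ref{app:algebra} for every nonzero $B\in\hh_0$.

\medskip\noindent
(A) \emph{A Hermitian matrix with zero diagonal in every balanced frame is a real multiple of $B$.}

\medskip\noindent
(B) \emph{Let $\cE$ be a linear map on $\hh$. Suppose that in every balanced frame each $\cE[P_j]$ lies in the real span of $\cC[P_1],\dots,\cC[P_n]$. Then there are $\lambda\in\mathbb R$ and $F\in\hh$ such that}
\begin{equation}
\cE[X]=\lambda\,\cC[X]+\Tr(BX)\,F .
\label{eq:normalform}
\end{equation}

\paragraph{The populations agree.}
Parametrize Hamiltonians as $\kappa\sum_jE_jP_j$ with distinct $E_j$. Introduce the Hermitian one-form $\theta=i\,dU\,U^\dagger$, so that $dP_j=-i[\theta,P_j]$. By Eq.~(\ref{eq:torque}),
\begin{equation}
\cA=\kappa\sum_j\Tr(P_j\rho)\,dE_j-\Tr\big(\theta\,\cD[\rho]\big).
\end{equation}
On mixing frames, Eq.~(\ref{eq:strong}) gives two limits as $\kappa\to\infty$:
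\begin{align}
\kappa^{-1}\Omega&\ \to\ \sum_jdq_j\wedge dE_j,\label{eq:lim1}\\
\Omega\big|_{E\ {\rm fixed}}&\ \to\ -d\Tr\big(\theta\,\cD[\bar\rho]\big).\label{eq:lim2}
\end{align}
Let $\mathcal U$ be the open dense set of frames that are mixing for both generators. Equation~(\ref{eq:lim1}) shows that $q-q'$ is locally constant on $\mathcal U$. It is a quotient of real analytic functions on the connected group $U(n)$, so clearing the denominator shows that it is one constant vector on all of $\mathcal U$.

Permuting the columns of $U$ permutes the entries of this vector, so the entries are equal. They also sum to zero. Hence $q=q'$ and $\bar\rho=\bar\rho'$ on $\mathcal U$. Equation~(\ref{eq:lim2}) now gives
\begin{equation}
d\Tr\big(\theta\,\cE[\bar\rho]\big)=0\quad\text{on }\mathcal U .
\label{eq:closed}
\end{equation}

\paragraph{The bias operators agree.}
We have $R'q=0$ on $\mathcal U$, and by continuity at every frame that is mixing for $\cD$. At a frame balanced for $B$ we have $q=\mathbf 1/n$, so $b'=0$. Fact (A) gives $B'=\mu B$, with $\mu\ne0$. The two generators thus have the same balanced frames.

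Apply Result 2 to both generators on the same circle, generated by the projector $K_+$ of $B$. By Eq.~(\ref{eq:stokes}) the two works are equal. Letting $\kappa\to\infty$ gives $\Tr(K_+B)=\Tr(K_+B')$, so $\mu=1$. Therefore $\cE[I]=0$.

\paragraph{Linearization at a balanced frame.}
Fix a balanced frame, which lies in $\mathcal U$. In this paragraph $\partial_K$ differentiates along $e^{-itK}U$. The function $\cE[\bar\rho]$ vanishes at this frame, so Eq.~(\ref{eq:closed}) reduces to
\begin{equation}
\Tr\big(K_1\,\cE[\partial_{K_2}\bar\rho]\big)=\Tr\big(K_2\,\cE[\partial_{K_1}\bar\rho]\big)
\label{eq:sym}
\end{equation}
for all $K_1,K_2\in\hh$. Since $\xi=0$ there, Eq.~(\ref{eq:pauli}) gives
\begin{equation}
\partial_K\bar\rho=-\sum_j\big(R^{-1}\partial_Kb\big)_jP_j,\quad
\partial_Kb_j=\Tr\big(K\,\cC[P_j]\big).
\end{equation}
By connectedness, the only linear relation among the $\cC[P_j]$ is that they sum to zero. Thus $K\mapsto\partial_Kb$ maps onto the vectors with zero sum, and $\partial_K\bar\rho$ ranges over all traceless Hermitian matrices that are diagonal in the frame.

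Choose $K_1$ orthogonal to every $\cC[P_j]$. Then $\partial_{K_1}\bar\rho=0$, and the right side of Eq.~(\ref{eq:sym}) vanishes. Varying $K_2$ and using $\cE[I]=0$, we find that $K_1$ is orthogonal to every $\cE[P_j]$. Each $\cE[P_j]$ therefore lies in the span of the $\cC[P_l]$. Fact (B) applies, and $\cE$ has the form~(\ref{eq:normalform}).

\paragraph{The term $F$ vanishes.}
On $\mathcal U$, the diagonal of $\cE[\bar\rho]$ in the frame $U$ is $Rq-R'q=0$. The commutator $\cC[\bar\rho]$ also has zero diagonal. Consequently,
\begin{equation}
\Tr(B\bar\rho)\,\langle u_1|F|u_1\rangle=0\quad\text{on }\mathcal U .
\end{equation}
Equation~(\ref{eq:pauli}) gives $\Tr(B\bar\rho)=b\cdot\xi=-\xi\cdot R\xi$. Near a balanced frame, $R$ remains negative definite on vectors with zero sum, by Eq.~(\ref{eq:dirichlet}) and continuity. Moreover $\xi\ne0$ whenever $b\ne0$, which happens arbitrarily close to that frame. Thus $\Tr(B\bar\rho)>0$ on a nonempty open set of frames. It follows that $\langle u|F|u\rangle$ vanishes on an open set of unit vectors, and $F=0$.

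\paragraph{The shift $\lambda$ vanishes.}
We are left with $\cL'_H=\cL_{H+\lambda B}$. Equality of the curvatures makes $\Omega$ invariant under translation by $\lambda B$, and hence by $m\lambda B$ for every integer $m$.

Suppose $\lambda\neq0$. Let $C$ be the circle~(\ref{eq:disc}), with $\kappa$ fixed so large that $C$ is regular and $W[C]\ne0$. Because $\Delta$ is a polynomial, the translate $C+tB$ contains a regular point for all but finitely many $t$. Equation~(\ref{eq:stokes}) then gives
\begin{equation}
W[C+m\lambda B]=W[C]
\label{eq:translate}
\end{equation}
for all large $m$.

On the other hand, the stationary state at $H_\phi+tB$ satisfies $it[B,\rho]=\cL_{H_\phi}[\rho]$. Thus $[B,\rho]=O(1/|t|)$ uniformly in $\phi$. The tangent $\partial_\phi H_\phi$ is block off-diagonal with respect to $K_+$, and $B$ has disjoint spectra on the two blocks. Hence $\partial_\phi H_\phi=[B,Z_\phi]$, with $Z_\phi$ bounded and independent of $t$. It follows that
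\[
W[C+tB]=\int_0^{2\pi}\Tr\big([\rho,B]\,Z_\phi\big)\,d\phi=O(1/|t|),
\]
which contradicts Eq.~(\ref{eq:translate}). Therefore $\lambda=0$ and $\cD=\cD'$. This proves Result 3.

\subsection{Finitely many measurements}

A \emph{test} is a triple $(H,V,V')$, and its outcome is the number $\Omega_H(V,V')$. This is the work per unit area of an infinitesimal cycle. Lindblad generators form a semialgebraic set of dimension $N=n^4-n^2$.

\paragraph{Result 4.}
\emph{For almost every list of $M=2N+1$ tests, any two distinct non-unital generators are both regular, and have different outcomes, in at least one test of the list. No list of fewer than $N$ tests has this property.}

\medskip
We combine Result 3 with the dimension count used by Sontag for parameter identification~\cite{Sontag2002}. By Eq.~(\ref{eq:rho}) and the response equation, $\Omega_H(V,V')=Q/\Delta^2$, where $Q$ and $\Delta$ are polynomials in the generator and the test. A test fails to separate a pair exactly when
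\begin{equation}
\Delta\Delta'\big(Q\Delta'^2-Q'\Delta^2\big)=0 .
\end{equation}
For distinct non-unital generators this polynomial in the test is not identically zero, by Result 3 and the existence of regular Hamiltonians. Its zero set has dimension at most $T-1$, where $T$ is the dimension of the space of tests.

Consider the semialgebraic set whose points consist of such a pair and $M$ failing tests. Its dimension is at most that of the base plus that of the largest fiber~\cite{BCR1998}, namely $2N+M(T-1)<MT$. Its projection to the space of lists therefore has measure zero. In particular, the tests may be drawn at random with $H$ in any prescribed open set.

For the lower bound, take non-unital generators with a positive definite Kossakowski matrix. They form a nonempty open subset of $\mathbb R^N$. Each contains a depolarizing part, so every $H$ is regular and the outcomes are continuous. By invariance of domain, a continuous map from this set to $\mathbb R^M$ can be injective only if $M\ge N$.

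\section{Conclusions}

For a fixed Lindblad dissipator under full Hamiltonian control, the work curvature falls into one of two cases. A unital dissipator is flat and invisible to quasistatic cycles. A non-unital dissipator is curved at every regular point, supports cycles that extract work approaching $\pi\hbar\|\cD[I/n]\|_1$, and is determined by its curvature. \emph{The bias operator decides whether there is geometric work, and when there is, that work identifies the environment.}

Since the stationary states determine the curvature, Result 3 also shows that the map $H\mapsto\rho_H$ on any open set determines every non-unital dissipator. An unknown unital dissipator becomes identifiable once a known non-unital one is added to it.

The assumptions mark the limits of these statements. The dissipator must be independent of the controls, as it is in the usual models of engineered damping and repeated interactions. All Hamiltonian directions must be available, since individual components of the curvature can vanish, as they do in Sec.~\ref{sec:qubit}. Results 3 and 4 concern exact data, and we have not bounded the noise sensitivity or the computational cost of reconstruction. Such bounds, and a version for many-body systems with only local controls, remain open.

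\section*{Data Availability Statement}
This study is analytical and produced no numerical or experimental data.

\appendix

\section{Stokes' Formula with Irregular Points}
\label{app:stokes}

On the plane of $\Sigma$, write $\cA=f_1\,dx+f_2\,dy$. The restriction of $\Delta$ to this plane is a nonzero polynomial, with finitely many zeros on $\partial\Sigma$. Off its zero set, $f_1$ and $f_2$ are rational. They are also bounded there, because $\rho_H$ is a density matrix.

For all but finitely many $y$, the horizontal chord at height $y$ has regular endpoints. The function $f_2(\cdot,y)$ is then a bounded rational function of one variable, so it has no real poles. Its degree is bounded independently of $y$, and so is its number of monotone pieces. Hence $\int|\partial_xf_2|\,dx$ is bounded uniformly in $y$, and $\partial_xf_2$ is integrable on the disc.

Fubini's theorem and integration along chords give $\iint\partial_xf_2\,dx\,dy=\oint f_2\,dy$. The same argument on vertical chords gives $-\iint\partial_yf_1\,dx\,dy=\oint f_1\,dx$. The sum is Eq.~(\ref{eq:stokes}).

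\section{Linear Algebra of Balanced Frames}
\label{app:algebra}

Fix a nonzero $B\in\hh_0$. Call a nonzero vector $u$ \emph{null} if $\langle u|B|u\rangle=0$, and write $P_u$ for the projector onto it. Let $S_\pm$ be the set of vectors $x$ in the positive or negative spectral subspace of $B$ with $\langle x|B|x\rangle=\pm1$. Both sets are nonempty ellipsoids in complex vector spaces, and so are connected.

\subsection{Completing a null vector}

For a matrix $J$, let $J_u$ be its compression to $u^\perp$. Call a null vector $u$ \emph{good} if $Bu\ne0$ and, when $n\ge3$, also $B_u\ne0$.

Every good vector belongs, after normalization, to a balanced frame. Indeed, $B_u$ is traceless, so for $n\ge3$ it has a balanced frame in $u^\perp$. Adjoining $u$ to any such frame preserves the zero diagonal. It also preserves connectedness, because $Bu$ is a nonzero vector in $u^\perp$. For $n=2$ we adjoin a unit vector orthogonal to $u$.

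Good vectors are dense among null vectors. If $Bu=0$, replace $u$ by $u+\epsilon(x+y)$ with $x\in S_+$ and $y\in S_-$, which is null and not in $\ker B$. Suppose next that $\|u\|=1$, $Bu\ne0$, and $B_u=0$. Then $B=|u\rangle\langle Bu|+|Bu\rangle\langle u|$ has rank two and contains $u$ in its range. For $n\ge3$, choose a nonzero $w\in\ker B$. The vector $u+\epsilon w$ is null and lies outside both the kernel and the range of $B$, so it is good.

\subsection{Proof of (A)}

Let $J\in\hh$ have zero diagonal in every balanced frame. By the preceding subsection, $\langle u|J|u\rangle=0$ for every null $u$. We finish with the standard argument for indefinite Hermitian forms.

For $x\in S_+$ and $y\in S_-$, the vector $x+e^{i\phi}y$ is null for all $\phi$. Hence $\langle x|J|y\rangle=0$ and $\langle x|J|x\rangle=-\langle y|J|y\rangle$. The common value $\mu$ cannot depend on $x$ or $y$. Thus $J$ and $\mu B$ agree as forms on the range of $B$. Adding an arbitrary $w\in\ker B$ keeps $x+e^{i\phi}y$ null, which forces all matrix elements of $J$ involving $w$ to vanish. Therefore $J=\mu B$.

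Equivalently, the projectors $P_u$ of good vectors span the hyperplane $\{X\in\hh:\Tr(BX)=0\}$.

\subsection{Proof of (B)}

\paragraph{Proportionality.}
We first show that, for every good $u$,
\begin{equation}
\cE[P_u]=\lambda(u)\,\cC[P_u]
\label{eq:prop}
\end{equation}
with $\lambda(u)$ real. For $n=2$ this is the hypothesis, since $\cC[P_2]=-\cC[P_1]$.

For $n\ge3$, put $J=\cE[P_u]$ and complete $u$ by any balanced frame of $B_u$. By hypothesis $J=\cC[\Lambda]$, with $\Lambda$ real and diagonal in the completed frame. Compressing gives $J_u=i[B_u,\Lambda_u]$, which has zero diagonal. This holds in every balanced frame of $B_u$, so (A), applied on $u^\perp$, gives $J_u=\mu B_u$.

But $\Tr(B_u[B_u,\Lambda_u])=0$, so $\mu=0$. Then $\Lambda_u$ commutes with $B_u$ and is scalar by connectedness. This proves Eq.~(\ref{eq:prop}).

Whenever $u$ is null and $Bu\ne0$, we have $\cC[P_u]u=iBu\ne0$. Linear dependence is a closed condition, so Eq.~(\ref{eq:prop}) extends by density to all such $u$.

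\paragraph{Constancy along circles.}
Let $u$ and $v$ be null with $\langle u|B|v\rangle\ne0$. On their span, $B$ is a form of signature $(1,1)$. Choose a basis $v_\pm$ of this span with $\langle v_\pm|B|v_\pm\rangle=\pm1$ and $\langle v_+|B|v_-\rangle=0$. Define
\begin{equation}
f=v_++zv_-,\quad g=\bar zv_++v_-,\quad T(z)=|f\rangle\langle g| .
\end{equation}
Note that $Bf\neq0$, because $\langle v_+|B|f\rangle=1$. The matrix $T(z)$ is a quadratic polynomial in $z$. The null vectors in the span are the multiples of $f$ with $|z|=1$, and there $T(z)=z|f\rangle\langle f|$.

Extend $\cE$ and $\cC$ complex linearly. On the unit circle, Eq.~(\ref{eq:prop}) reads
\begin{equation}
\cE[T(z)]=\lambda(z)\,\cC[T(z)] .
\end{equation}
Both matrices are polynomial in $z$, so $\lambda$ extends to a rational function and the identity holds for all $z$. A finite pole of $\lambda$ requires $\cC[T(z)]=0$.

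That condition means $Bf=cf$ and $Bg=cg$ for one real $c$. However,
\[
\langle f|B|f\rangle=1-|z|^2=-\langle g|B|g\rangle,
\]
which forces $c=0$ and contradicts $Bf\neq0$. Likewise, the leading coefficient $|v_-\rangle\langle v_+|$ of $T$ does not commute with $B$, so $\lambda$ is finite at infinity. A rational function without poles on the Riemann sphere is constant. Hence $\lambda(u)=\lambda(v)$.

\paragraph{Global constancy.}
Now let $u$ and $v$ be any null vectors outside $\ker B$. Consider $w=x+y$, with $(x,y)$ in the connected analytic manifold $S_+\times S_-$. These vectors are null and span the range of $B$. Neither $\langle u|B|w\rangle$ nor $\langle v|B|w\rangle$ vanishes identically, so by analyticity both are nonzero for some $w$. Then $\lambda(u)=\lambda(w)=\lambda(v)$.

Thus $\lambda$ is a constant, and $\cE-\lambda\cC$ annihilates $P_u$ for every good $u$. These projectors span the hyperplane $\Tr(BX)=0$, and Eq.~(\ref{eq:normalform}) follows.

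\end{document}
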